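\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rema}{Remark}[section]
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tRic}{\widetilde{\mathrm{Ric}}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the one-end theorems for weakly stable
constant mean curvature hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Cheng, Cheung and Zhou that
complete noncompact weakly stable constant mean curvature hypersurfaces
have one end, under their curvature hypotheses. The volume constraint is
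removed at the outset, and one orthogonal projection then replaces the
theory of nonparabolic ends. The same argument treats minimal
hypersurfaces in $\R^{n+1}$, $n\geq3$, without a Sobolev inequality. We
also show that bounded geometry is not needed when the ambient Ricci
curvature is nonnegative and $H\neq0$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Bernstein's theorem on entire minimal graphs led to the question whether
a complete two-sided stable minimal hypersurface of $\R^{n+1}$ is flat.
The answer is yes for $n=2$ by do Carmo and Peng \cite{dcp} and
Fischer-Colbrie and Schoen \cite{fs}. Recent work extends this to
$n\leq6$, and there are counterexamples for $n\geq7$; see the
introduction of \cite{hz} for references. A topological restriction holds
in every dimension $n\geq3$: Cao, Shen and Zhu \cite{csz} showed that
such a hypersurface is connected at infinity.

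For a hypersurface of constant mean curvature $H$ (a CMC
$H$-hypersurface, where $H=0$ is allowed), one usually admits only
variations that preserve the enclosed volume \cite{bdce}. The resulting
notion is called weak stability. Complete noncompact weakly stable
surfaces were studied by da Silveira \cite{ds}. In higher dimensions,
Cheng, Cheung and Zhou \cite{ccz} obtained one-end theorems under the
condition
\begin{equation}\label{bi}
\tRic(X,X)+\tRic(\nu,\nu)-\tK(X,\nu)\geq\frac{n^2(n-5)}{4}H^2
\quad\text{for all unit }X\in TM.
\end{equation}
Here $\nu$ is the unit normal of the hypersurface $M$, and $\tK$, $\tRic$
are the sectional and Ricci curvatures of the ambient manifold $N$.

The purpose of this paper is to prove their theorems more simply. In all
statements $M^n$ is connected, complete, noncompact and two-sided, and is
immersed in a complete manifold $N^{n+1}$. Our main statement is

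\begin{thm}[Th.~\ref{one}]\label{main}
Let $M$ be a weakly stable CMC $H$-hypersurface satisfying \eqref{bi}.
Assume one of the following:
\begin{itemize}
\item[(a)] $N$ has bounded geometry and $\inf\tRic>-nH^2$;
\item[(b)] $N=\R^{n+1}$, $n\geq3$ and $H=0$ (so that \eqref{bi} is automatic);
\item[(c)] $\tRic\geq0$ and $H\neq0$.
\end{itemize}
Then $M$ is strongly stable and has exactly one end.
\end{thm}

The one-end assertions in (a) and (b) are Theorems 3.3 and 0.3 of
\cite{ccz}. From Theorem \ref{main} we read off Theorem 0.1 of
\cite{ccz}, in the slightly stronger form given there as Theorem 3.4, and
also its Theorem 0.2:

\begin{thm}[Th.~\ref{sect}]\label{sect0}
A weakly stable CMC $H$-hypersurface has exactly one end in each of the
following cases, where $\tau$ is a positive constant:
\begin{itemize}
\item[(1)] $n=5$, $\tK\geq0$ and $H\neq0$;
\item[(2)] $n\geq6$, $\tK\geq\tau$ and $H^2\leq\frac{4(2n-1)}{n^2(n-5)}\tau$;
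\item[(3)] $n\geq6$, $\tK\geq0$, $\tRic\geq\tau$ and $H^2\leq\frac{4}{n^2(n-5)}\tau$;
\item[(4)] $N=\mathbb{H}^4$ and $H^2\geq\frac{10}{9}$, or
$N=\mathbb{H}^5$ and $H^2\geq\frac74$.
\end{itemize}
\end{thm}

In \cite{ccz}, case (1) is stated without bounded geometry but is deduced
from case (a) of Theorem \ref{main}, which assumes it. We include case
(c) in order to prove (1) as stated.

The proof in \cite{ccz} has three parts. First, every end is shown to be
nonparabolic, using a criterion of Li and Wang \cite{lw} and, in case
(b), a Sobolev inequality for minimal submanifolds. Next, the theory of Li
and Tam \cite{lt} turns two ends into a bounded harmonic function $u$.
Finally, $|\nabla u|$ is multiplied by a sign-changing cutoff with four
parameters, adjusted so that the product has integral zero. The later
accounts known to us keep this scheme; see \cite[Theorem 7]{bcw} and
\cite{mi}. The spectral splitting theorems of \cite{apx,cmmr} give another
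route for strongly stable hypersurfaces, but under \eqref{bi} alone they
apply only when $n\leq4$.

We remove the constraint first, before any harmonic function appears, and
this step serves twice. It gives a Poincar\'e inequality on all of $M$, so
that the Riesz representation theorem produces the harmonic function. It
also permits an ordinary cutoff in showing that this function is constant.
In case (b) an elementary Hardy inequality stands in for the Poincar\'e
inequality. Thus parabolicity, the Li--Tam theory, the Sobolev inequality
and the adjusted cutoff all drop out. Cases (a) and (b) are proved here
from the Gauss equation, Bochner's formula, Hessian comparison, the Riesz
theorem and Weyl's lemma.

Several ingredients have precedents. Barbosa and B\'erard \cite{bb}
identified the weak and strong indices under a volume growth assumption.
The work closest to our first step is that of Hong and Zhang
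\cite[Lemma 2.2]{hz}, who proved that weak stability implies strong
stability for $H=1$ in hyperbolic space. Proposition \ref{strong} is the
general form of their lemma and uses the same squared cutoff; see
\cite[Lemma 20]{ek} for an analogue in Serrin's problem. The projection
argument is a weighted version of one of Carron and Pedon
\cite[Proposition 5.1]{cp}. The Hardy inequality is a variant of Carron's
\cite{ca}, Lemma \ref{boch} goes back to Schoen and Yau \cite{sy}, and
Lemma \ref{ball} is a form of Frensel's estimate \cite{fr}. All of these
are proved below in the form we use. Our contribution is the resulting
proof of the theorems of \cite{ccz}, together with case (c) and the short
proof of Theorem \ref{nonpara}.

Section 1 fixes notation and contains two computations. Section 2 compares
weak and strong stability, and Section 3 estimates the volume of ends. The
one-end theorems are proved in Section 4. In Section 5, which is not
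needed for them, we recover the structure theorems of \cite{ccz} in the
parabolic and nonparabolic cases.

\section{Preliminaries}

Let $x:M^n\to N^{n+1}$, $n\geq2$, be the immersion, $A$ its shape
operator and $H=\frac1n\operatorname{tr}A$. We write $B_p(s)$ for
intrinsic balls of $M$. Fix $o\in M$ and put $r=d_M(o,\cdot)$ and
$B(s)=B_o(s)$. When $N=\R^{n+1}$ we take $x(o)=0$. Integrals are over $M$
unless a domain is shown. A \emph{test function} is a compactly supported
Lipschitz function. Set
\[
q=|A|^2+\tRic(\nu,\nu),\qquad Q(f)=\int\bigl(|\nabla f|^2-qf^2\bigr).
\]
Note that $q\geq nH^2+\tRic(\nu,\nu)$.

\begin{Def}
$M$ is \emph{strongly stable} if $Q(f)\geq0$ for every test function $f$.
It is \emph{weakly stable} if $Q(f)\geq0$ for every test function with
$\int f=0$.
\end{Def}

Smooth or piecewise smooth test functions give the same notions:
approximate in $W^{1,2}$, and correct the integral by a small multiple of
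a fixed bump function.

\begin{Def}
An \emph{end} of $M$ with respect to a compact set $D$ is an unbounded
component of $M\setminus D$. We say that $M$ \emph{has one end} if there
is exactly one such component for every $D$. The manifold $N$ has
\emph{bounded geometry} if $\tK$ is bounded above and the injectivity
radius has a positive lower bound.
\end{Def}

There is always at least one end, since $M$ is complete and noncompact.
The hypothesis \eqref{bi} enters only through the next lemma, in which one
identity takes the place of the matrix inequalities of \cite{ccz}.

\begin{lem}\label{gauss}
If \eqref{bi} holds, then $\Ric\geq-q$ on $M$.
\end{lem}

\begin{proof}
For a unit vector $X$, the Gauss equation says that $\Ric(X,X)+q$ is the
left side of \eqref{bi} plus $\langle(|A|^2I+nHA-A^2)X,X\rangle$. Let
$\lambda_1,\dots,\lambda_n$ be the principal curvatures. Since
$\lambda_j=nH-\sum_{i\neq j}\lambda_i$, the eigenvalues of
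$|A|^2I+nHA-A^2$ are
\[
\sum_{i\neq j}\lambda_i^2+nH\lambda_j
=\sum_{i\neq j}\Bigl(\lambda_i-\frac{nH}{2}\Bigr)^2-\frac{n^2(n-5)}{4}H^2 .
\qedhere
\]
\end{proof}

\begin{lem}\label{boch}
Suppose $\Ric\geq-q$. Let $u$ be harmonic on $M$ and $v=|\nabla u|$. Then
for every test function $\varphi$,
\begin{equation}\label{sy}
Q(\varphi v)+\frac1n\int\varphi^2|\nabla^2u|^2\leq\int|\nabla\varphi|^2v^2 .
\end{equation}
In particular, if $M$ is strongly stable and $v\in L^2$, then $v$ is
constant.
\end{lem}

\begin{proof}
The function $v$ is locally Lipschitz and $v^2$ is smooth. Integrating the
cross term $\frac12\langle\nabla\varphi^2,\nabla v^2\rangle$ by parts gives
\[
Q(\varphi v)=\int|\nabla\varphi|^2v^2
-\int\varphi^2\Bigl(\tfrac12\Delta v^2+qv^2-|\nabla v|^2\Bigr).
\]
By Bochner's formula, $\frac12\Delta v^2+qv^2\geq|\nabla^2u|^2$. Let $\mu$
be the largest absolute value of an eigenvalue of $\nabla^2u$. Then
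$|\nabla v|\leq\mu$ almost everywhere, and
$\mu^2\leq(n-1)(|\nabla^2u|^2-\mu^2)$ because the trace is zero. Hence
$|\nabla v|^2\leq\frac{n-1}{n}|\nabla^2u|^2$, and \eqref{sy} follows. For
the last assertion, take $\varphi=(1-r/R)_+$ and let $R\to\infty$ to get
$\nabla^2u=0$.
\end{proof}

\section{Weak and strong stability}

Weak stability is used only through the following quantitative form of the
familiar fact that two disjoint regions cannot both be unstable.

\begin{lem}\label{out}
If $M$ is weakly stable but not strongly stable, then there are $R_0,c>0$
such that
\begin{equation}\label{gap}
Q(g)\geq c\Bigl(\int g\Bigr)^2
\end{equation}
for every test function $g$ vanishing on $B(R_0)$.
\end{lem}

\begin{proof}
Take a test function $f$ with $Q(f)<0$, supported in $B(R_0)$, say. By weak
stability, $\int f\neq0$. The function $(\int g)f-(\int f)g$ has integral
zero, and $f$ and $g$ have disjoint supports. Therefore
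$(\int g)^2Q(f)+(\int f)^2Q(g)\geq0$.
\end{proof}

We shall use the $1$-Lipschitz cutoffs
\begin{equation}\label{eta}
\eta_k=\min\{1,(r-R_0)_+,(k-r)_+\}.
\end{equation}
They vanish on $B(R_0)$, and outside $B(R_0+1)$ they increase to $1$ as
$k\to\infty$.

\begin{prop}\label{strong}
If $M$ is weakly stable, has infinite volume, and $q$ is bounded below,
then $M$ is strongly stable.
\end{prop}

\begin{proof}
Suppose not, and let $q\geq-b$ with $b\geq0$. For $g=\eta_k^2$ we have
$|\nabla g|^2\leq4g$ and $g^2\leq g$. So \eqref{gap} gives
\[
c\Bigl(\int g\Bigr)^2\leq Q(g)\leq(4+b)\int g .
\]
Thus $\int\eta_k^2\leq(4+b)/c$ for all $k$, and $M$ has finite volume.
This is a contradiction.
\end{proof}

\section{Volume of ends}

We start with the monotonicity formula for intrinsic balls. The volume of
the unit ball of $\R^n$ is denoted by $\omega_n$.

\begin{lem}\label{ball}
Let $p\in M$, $\sigma\geq0$ and
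$0<s_0\leq\min\{\operatorname{inj}_N(x(p)),\pi/(2\sigma)\}$. Suppose that
$\tK\leq\sigma^2$ on the ball of $N$ with center $x(p)$ and radius $s_0$.
Then
\[
\Vol B_p(s)\geq\omega_ns^ne^{-n(\sigma+|H|)s}\qquad(0<s<s_0).
\]
\end{lem}

\begin{proof}
Let $\rho$ be the distance in $N$ from $x(p)$, and let
$\Lambda=n(\sigma+|H|)$. For $\rho<s_0$, Hessian comparison bounds the
ambient Hessian of $\rho^2/2$ below by
$\sigma\rho\cot(\sigma\rho)\geq1-\sigma\rho$ (by $1$ if $\sigma=0$). Hence
on $B_p(s_0)$,
\[
\Delta(\rho^2/2)\geq n-\Lambda\rho,\qquad
|\nabla(\rho^2/2)|\leq\rho\leq d_M(p,\cdot).
\]
Integrate the first inequality against
$\min\{1,(s+\varepsilon-d_M(p,\cdot))_+/\varepsilon\}$ and let
$\varepsilon\to0$. For $V(s)=\Vol B_p(s)$ this gives
$(n-\Lambda s)V\leq sV'$, that is, $(\log V)'\geq n/s-\Lambda$, for almost
every $s$. Since $\log V$ is nondecreasing, we may integrate this
inequality, and $V(s)/s^n\to\omega_n$ as $s\to0$.
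\end{proof}

\begin{prop}\label{vol}
Let $E$ be an end of $M$ with respect to $D$.
\begin{itemize}
\item[(i)] $E$ has infinite volume if $N$ has bounded geometry. The same
holds if some sequence $p_j\in E$ with $r(p_j)\to\infty$ has bounded image
in $N$.
\item[(ii)] If $N=\R^{n+1}$, $n\geq3$ and $H=0$, then
$\int_E(1+|x|^2)^{-1}=\infty$.
\end{itemize}
\end{prop}

\begin{proof}
A ball with center in $E$ that misses $D$ is connected, so it lies in $E$.

(i) In either case there are $p_j\in E$ with $r(p_j)\to\infty$ at which
Lemma \ref{ball} applies with the same $\sigma$ and the same finite $s_0$.
Along a subsequence, the balls $B_{p_j}(s_0/2)$ are disjoint and lie in
$E$. Their volumes have a positive lower bound.

(ii) For large $R$, choose $p\in E$ with $r(p)=2R$. Then
$B_p(R)\subset E$, and $|x|\leq3R$ on this ball. By Lemma \ref{ball} with
$\sigma=0$, the integral is at least $\omega_nR^n/(1+9R^2)$, which tends
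to infinity.
\end{proof}

The rest of this section is needed only for case (c). We use two standard
comparison theorems for a complete $N^{n+1}$ with $\tRic\geq0$. By
Heintze--Karcher \cite{hk}, the Jacobian of the map
$(z,s)\mapsto\exp_{x(z)}(s\nu(z))$ on $M\times\R$ is at most $(1+|Hs|)^n$
up to the first focal point. By Bishop--Gromov, a ball of radius $R\geq1$
in $N$ has at most $R^{n+1}$ times the volume of the concentric unit ball.
The exponential decay in the next proof is a simple case of estimates of
Li and Wang \cite{lw2}.

\begin{prop}\label{volric}
If $\tRic\geq0$, $H\neq0$ and $M$ is weakly stable, then every end of $M$
has infinite volume.
\end{prop}

\begin{proof}
Suppose that an end $E$, with respect to $D$, has finite volume. Put
$W(t)=\Vol(E\setminus B(t))$. We show that $W$ decays exponentially, and
then that it decays at most polynomially along a sequence.

By Lemma \ref{out} (or trivially, if $M$ is strongly stable), there is
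$R_0$ such that $D\subset B(R_0)$ and $Q(g)\geq0$ whenever $g$ vanishes on
$B(R_0)$. Let $L=2/(\sqrt n|H|)$, so that $q\geq4/L^2$. For $t\geq R_0$,
take $g=\min\{1,(r-t)_+/L,(k-r)_+/L\}$ on $E$ and $g=0$ elsewhere. Letting
$k\to\infty$ in $Q(g)\geq0$ gives $4W(t+L)\leq W(t)$. Hence
\begin{equation}\label{decay}
W(t)\leq C\,4^{-t/L}.
\end{equation}

Now let $\rho=d_N(x(o),x(\cdot))$, so that $\rho\leq r$. By Proposition
\ref{vol}(i), $\rho\to\infty$ as $r\to\infty$ in $E$. Thus
$x|_{\overline E}$ is proper, and we can choose $p\in E$ with
$t:=\rho(p)-2>R_0$ as large as we like. Let $U$ be the unit ball of $N$
about $x(p)$. For $y\in U$, let $z\in\overline E$ minimize $d_N(y,x(z))$.
This distance is less than $1$, so $r(z)\geq\rho(z)>t$. Therefore $z$ lies
in $E\setminus B(t)$, and not on $\partial E\subset D$. It follows that
$y=\exp_{x(z)}(s\nu(z))$ with $|s|<1$, and that there is no focal point
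before $s$. The area formula and Heintze--Karcher give
\[
\Vol(U)\leq2(1+|H|)^n\,W(t).
\]
On the other hand, the ball of radius $t+3$ about $x(p)$ contains the unit
ball $U_0$ about $x(o)$. So $\Vol(U)\geq(t+3)^{-n-1}\Vol(U_0)$ by
Bishop--Gromov. For large $t$ these two bounds contradict \eqref{decay}.
\end{proof}

\section{Uniqueness of ends}

\begin{thm}[Th.~\ref{main}]\label{one}
Let $M$ be weakly stable and satisfy \eqref{bi}. In each of the cases
{\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem \ref{main}, $M$ is strongly
stable and has exactly one end.
\end{thm}

\begin{proof}
In all three cases $q\geq0$, and every end has infinite volume by
Proposition \ref{vol} or \ref{volric}. So $M$ is strongly stable by
Proposition \ref{strong}.

We claim that there is a continuous function $w>0$ such that
\begin{equation}\label{w}
\int wf^2\leq\int|\nabla f|^2\quad\text{for all }f\in C_c^\infty(M),
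\qquad\int_Ew=\infty\quad\text{for every end }E .
\end{equation}
In cases (a) and (c), strong stability shows that the constant
$w=nH^2+\inf\tRic$ will do. In case (b), put $m=(1+|x|^2)^{-1}$ and
$h=\log(1+|x|^2)$. Then $|\nabla h|^2\leq4m$. Since $\Delta|x|^2=2n$, we
also have $\Delta h=2nm-|\nabla h|^2\geq2(n-2)m$. Thus
\[
2(n-2)\int mf^2\leq-2\int f\langle\nabla f,\nabla h\rangle
\leq4\Bigl(\int mf^2\Bigr)^{1/2}\Bigl(\int|\nabla f|^2\Bigr)^{1/2}.
\]
By this and Proposition \ref{vol}(ii), $w=(n-2)^2m/4$ satisfies \eqref{w}.

Let $\mathcal H$ be the completion of $C_c^\infty(M)$ in the norm
$\|\nabla f\|_{L^2}$. By \eqref{w}, its elements are functions
$\psi\in W^{1,2}_{\mathrm{loc}}(M)$ with
$\int w\psi^2\leq\int|\nabla\psi|^2<\infty$.

Suppose that $E_1$ and $E_2$ are distinct ends with respect to a compact
set $D$. Choose $\zeta\in C_c^\infty(M)$ equal to $1$ near $D$. Let
$\chi=1-\zeta$ on $E_1$ and $\chi=0$ elsewhere. Then $\chi$ is smooth and
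$\nabla\chi$ has compact support. By the Riesz theorem there is
$\psi\in\mathcal H$ with
\[
\int\langle\nabla\psi,\nabla f\rangle=\int\langle\nabla\chi,\nabla f\rangle
\qquad\text{for all }f\in C_c^\infty(M).
\]
So $u=\chi-\psi$ is weakly harmonic, hence smooth by Weyl's lemma, and
$|\nabla u|\in L^2$. By Lemmas \ref{gauss} and \ref{boch}, $|\nabla u|$ is
constant, and the constant is zero because $M$ has infinite volume. Thus
$u$ is a constant $a$. Outside a compact set, $\psi=\chi-a$ equals $1-a$
on $E_1$ and $-a$ on $E_2$. One of these numbers is nonzero, so
$\int w\psi^2=\infty$ by \eqref{w}. This contradicts $\psi\in\mathcal H$.
\end{proof}

\begin{thm}[Th.~\ref{sect0}]\label{sect}
In each of the cases {\rm(1)--(4)} of Theorem \ref{sect0}, a weakly stable
CMC $H$-hypersurface has exactly one end.
\end{thm}

\begin{proof}
Complete $X$ to an orthonormal basis $X,e_2,\dots,e_n$ of the tangent space
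of $M$. The left side of \eqref{bi} equals
$\tRic(\nu,\nu)+\sum_{i\geq2}\tK(X,e_i)$. In cases (1), (2), (3) and (4)
this is at least $0$, $(2n-1)\tau$, $\tau$ and $-(2n-1)$, respectively. The
conditions on $n$ and $H$ therefore give \eqref{bi}.

Case (1) now falls under (c). In cases (2) and (3), $N$ is compact by
Myers' theorem and $\inf\tRic>0$, so (a) applies. In case (4), $N$ has
bounded geometry and $\tRic=-n>-nH^2$, so (a) applies again.
\end{proof}

\begin{rema}
Some condition on $H$ is needed in case (4). Wang \cite{wa} constructed
strongly stable hypersurfaces of $\mathbb H^{n+1}$ with $H=1$ and two ends
for every $n\geq3$.
\end{rema}

\section{Structure in the parabolic and nonparabolic cases}

Section 2 also shortens the proofs of Theorems 0.4, 3.1 and 0.5 of
\cite{ccz}.

\medskip\noindent{\bf (I) Parabolic case.}
Recall that $M$ is parabolic if and only if there are test functions
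$\varphi_k$, equal to $1$ on $B(k)$, with $\int|\nabla\varphi_k|^2\to0$
(see \cite{gr}).

\begin{thm}\label{para}
Let $N$ have bounded geometry and $\tK\geq-H^2$. If $M$ is weakly stable
and parabolic, then it is totally umbilic and has nonnegative sectional
curvature. It has one end unless it is a Riemannian product $\R\times P$,
with $P$ compact and of nonnegative sectional curvature.
\end{thm}

\begin{proof}
Here $q\geq|A-HI|^2\geq0$. By Propositions \ref{vol} and \ref{strong}, $M$
is strongly stable. Letting $k\to\infty$ in $Q(\varphi_k)\geq0$ gives
$q=0$, and so $A=HI$. By the Gauss equation, the sectional curvature of $M$
is $\tK+H^2\geq0$. The last assertion is the Cheeger--Gromoll theorem
\cite{cg}: a complete manifold with $\Ric\geq0$ and more than one end is
the product of $\R$ and a compact manifold.
\end{proof}

\noindent{\bf (II) Nonparabolic case.}
A nonparabolic manifold has at least one nonparabolic end. By Li and Tam
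\cite{lt}, the number of such ends is at most the dimension of the space of
bounded harmonic functions with finite Dirichlet integral. The next theorem
requires nothing of $N$ beyond \eqref{bi}, not even completeness.

\begin{thm}\label{nonpara}
If $M$ is weakly stable and satisfies \eqref{bi}, then every harmonic
function on $M$ with finite Dirichlet integral, bounded or not, is
constant. Consequently, if $M$ is nonparabolic, it has exactly one
nonparabolic end.
\end{thm}

\begin{proof}
Let $u$ be such a function and $v=|\nabla u|$. We first show that
$v\in L^1$. If $M$ is strongly stable, then $v$ is a square integrable
constant by Lemmas \ref{gauss} and \ref{boch}, and so it is integrable.
Otherwise \eqref{gap} and \eqref{sy}, with the cutoffs \eqref{eta}, give
\[
c\Bigl(\int\eta_kv\Bigr)^2\leq Q(\eta_kv)\leq\int v^2\qquad\text{for all }k,
\]
and again $v\in L^1$. Now test $\Delta u=0$ against $(1-r/R)_+\arctan u$:
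\[
\int\Bigl(1-\frac rR\Bigr)_+\frac{v^2}{1+u^2}\leq\frac{\pi}{2R}\int v .
\]
Letting $R\to\infty$ gives $v=0$.
\end{proof}

\end{document}
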